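\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\Large Exact asymptotics of the lifespan of small solutions to the
Schr\"odinger equation with an amplifying power nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}\
We study the Schr\"odinger equation on $\R^d$ with the nonlinearity
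$\lambda|u|^{2\theta/d}u$, where $\im\lambda>0$ and $0<\theta\le1$, and with
data $\eps\varphi$. Sagawa, Sunagawa and Yasuda gave an explicit lower bound for
the lifespan $T_\eps$ as $\eps\to+0$ and left its optimality open. We prove the
matching upper bound for all $(d,\theta)$ covered by their results, whenever
$\re\lambda\ge-\delta_0\im\lambda$ with a certain $\delta_0(d,\theta)>0$.
In particular, for such $\lambda$, every sufficiently small multiple of a
nonzero Schwartz function leads to blow-up in finite time.

\section{Introduction}
\subsection{Backgrounds}
This paper is concerned with the Cauchy problem
\begin{equation}\label{nls}
\left\{\begin{array}{ll}
 i\pa_tu+\frac12\Delta u=\lambda|u|^{2\theta/d}u, & t>0,\ x\in\R^d,\\[1mm]
 u(0,x)=\eps\varphi(x), & x\in\R^d,
\end{array}\right.
\end{equation}
where $\im\lambda>0$, $0<\theta\le1$ and $\eps>0$ is small. The nonlinearity is
of long range and makes the $L^2$ norm increase. Write
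$\Sigma^r=\{f\in H^r\,|\,\jb{x}^rf\in L^2\}$ and $\U(t)=e^{it\Delta/2}$, and let
$\hat\varphi(\xi)=(2\pi)^{-d/2}\int e^{-ix\cdot\xi}\varphi(x)\,dx$. Suppose that
\begin{equation}\label{index}
 d/2<s_0<\min\{2,1+2\theta/d\}.
\end{equation}
Such an $s_0$ exists exactly when $d\le2$, or $d=3$ and $\theta>3/4$. For
$\varphi\in\Sigma^{s_0}$, the lifespan $T_\eps$ is the maximal existence time of
the solution with $\U(\cdot)^{-1}u\in C([0,T_\eps);\Sigma^{s_0})$.

Lower bounds for $T_\eps$ with explicit constants were first obtained for $d=1$:
by Sunagawa \cite{Su} and Sagawa--Sunagawa \cite{SS} when $\theta=1$, and by
Sasaki \cite{Sas} when $1/2\le\theta<1$. The most general one known to us in the
subcritical case is the following.

\begin{prp}[Sagawa--Sunagawa--Yasuda \cite{SSY}]\label{prp_prev}
Let $0<\theta<1$, $\im\lambda>0$ and $\varphi\in\Sigma^{s_0}$ with
\eqref{index}. Then
\[
 \liminf_{\eps\to+0}\eps^{2\theta/d}T_\eps^{1-\theta}\ge
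 \frac{(1-\theta)d}{2\theta\im\lambda\,\|\hat\varphi\|_{L^\infty}^{2\theta/d}}.
\]
\end{prp}

Whether this bound is optimal is left open in \cite[Remark 1.2]{SSY}. To our
knowledge, even the finiteness of $T_\eps$ has not been established for
prescribed $\varphi$. Cazenave, Correia, Dickstein and Weissler \cite{CCDW}
showed for $\theta<1$ that every nontrivial $H^1$ solution blows up in finite
{\em or infinite} time, and they expected the time to be finite. Particular
solutions which blow up in finite time have been constructed by solving the
equation backward from the singularity \cite{CMZ,CHM,KM}. Kita \cite{Ki} obtained
such solutions with arbitrarily small data, for $d=1$, $1/2<\theta\le1$ and
$\lambda$ in a sector around the imaginary axis. In these works the initial data
are produced by the construction, so they give no upper bound for $T_\eps$ when
$\varphi$ is given.

Our purpose is to go beyond Proposition \ref{prp_prev} in three respects:
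\begin{itemize}
\item to prove blow-up in finite time with no condition on the shape of
$\varphi$,
\item to show that the limit exists and that the inequality is an equality,
\item to do the same for the critical power $\theta=1$.
\end{itemize}

\subsection{Main result}
\begin{thm}\label{thm_main}
Let $1\le d\le3$ and $0<\theta<1$, with $\theta>3/4$ if $d=3$. There exists
$\delta_0=\delta_0(d,\theta)>0$ with the following property. If
\begin{equation}\label{sector}
 \im\lambda>0,\qquad \re\lambda\ge-\delta_0\im\lambda
\end{equation}
and $\varphi\in\Sigma^3\setminus\{0\}$, then $T_\eps<\infty$ for all
sufficiently small $\eps>0$, and
\begin{equation}\label{goal}
 \lim_{\eps\to+0}\eps^{2\theta/d}T_\eps^{1-\theta}=
 \frac{(1-\theta)d}{2\theta\im\lambda\,\|\hat\varphi\|_{L^\infty}^{2\theta/d}}.
\end{equation}
\end{thm}

\begin{rmk}
Condition \eqref{sector} covers the pure source term $\lambda=i$ and every
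defocusing coefficient $\re\lambda>0$. The function $\hat\varphi$ may vanish, and
the maxima of $|\hat\varphi|$ may be degenerate or non-isolated. Since the power
is $L^2$-subcritical, the $H^2$ norm stays bounded on finite time intervals on
which the $L^2$ norm does (see \cite[Chapter 5]{Ca}). Hence
$\|u(t)\|_{L^2}\to\infty$ as $t\to T_\eps$.
\end{rmk}

\begin{rmk}
The range of $(d,\theta)$ is that of Proposition \ref{prp_prev}, but we ask for
more regularity and decay of $\varphi$. We obtain no upper bound when
$\re\lambda<-\delta_0\im\lambda$, and our $\delta_0$ is small.
\end{rmk}

Let us describe what is needed beyond the method of \cite{SSY}. That method
compares the solution with an ODE, and it stops shortly before the ODE blows up.
We have to follow the solution through infinitely many further scales. After a
change of variables, the ODE reads $\pa_tW=-1$, where $W$ is a negative power of
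the amplitude. Near a minimum of $W$, the strength of the dispersion relative to
the nonlinearity is measured by the Hessian $\nabla^2W$, which neither the ODE
nor the scaling changes. We show that under \eqref{sector} the leading dispersive
correction decreases this Hessian. This yields a class of functions that is
invariant under evolution followed by rescaling. Since the nonlinearity is not
smooth at $0$, the solution is split into a member of this class and a rough
remainder, and a smooth part of the remainder is absorbed at each step.

Several ingredients come from earlier work. The role of the neutral quadratic
mode is well known for parabolic equations; see Bricmont--Kupiainen \cite{BK} for
the renormalization approach. For the complex Ginzburg--Landau equation, stable
ODE-type blow-up near an explicit profile is due to Masmoudi--Zaag \cite{MZ} and,
in amplitude--phase variables, to Chen--Hou--Nguyen--Wang \cite{CHNW}. Those
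proofs use diffusion, which is absent here. We also borrow the use of pointwise
lower bounds for non-smooth powers from Cazenave--Naumkin \cite{CN}, the
boundedness of $\U(t)$ on the modulation space $M_{\infty,1}$ from \cite{BGOR},
and the use of time derivatives from Kato \cite{Ka}. The splitting is in the
spirit of Bourgain's high--low method \cite{Bo}.

Section \ref{sec_basic} collects basic lemmas. Section \ref{sec_lower} follows
the solution until shortly before the expected blow-up time. The invariant class
is constructed in Section \ref{sec_renorm}. In Section \ref{sec_boot} we control
the remainder and prove Theorem \ref{thm_main}. Section \ref{sec_critical} treats
$\theta=1$.

\section{Basic lemmas}\label{sec_basic}
From now on $0<\theta\le1$, and $(d,\theta)$ is such that \eqref{index} can be
satisfied. We put
\[
 b=\frac{2\theta}d,\quad \gamma=\frac1b,\quad
 \delta=\frac{\re\lambda}{\im\lambda},\quad \beta=\min\{1,b\},\quad
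 \alpha=\frac{d\beta}{2+2\beta},\quad s=2+\alpha .
\]
Since $d<2+2\beta$, we have
\begin{equation}\label{exponents}
 0<\alpha<\beta,\qquad 1+d/2<s<3,\qquad \gamma>d/4,\qquad
 \dot H^\alpha\subset L^{2+2\beta},
\end{equation}
and $s_0=1+\alpha$ satisfies \eqref{index}. We write $\|\cdot\|_q$ for the $L^q$
norm and set
\[
 F(z)=\gamma(1-i\delta)|z|^bz,\qquad \U_h(t)=e^{iht\Delta}\quad(0<h\le1).
\]
Derivatives with respect to $z\in\C$ are taken in the real sense. We denote by
$\Pi_R$ the Fourier multiplier with symbol $\Pi(\xi/R)$, where $\Pi$ is smooth
and radial, $0\le\Pi\le1$, $\Pi=1$ for $|\xi|\le1$ and $\Pi=0$ for $|\xi|\ge2$.

We shall use the composition estimate (see \cite[Lemma 3.4]{GOV} or
\cite[Lemma 2.4]{SSY})
\begin{equation}\label{composition}
 \||f|^qf\|_{H^{r}}\le C\|f\|_\infty^q\|f\|_{H^{r}}
 \qquad(0\le r<\min\{2,1+q\}).
\end{equation}
This estimate, its weighted version in \cite[Lemma 2.4]{SSY} and the local theory
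show that $\|u(t)\|_\infty$ is unbounded on $[0,T_\eps)$ if $T_\eps<\infty$. In
particular $T_\eps$ does not depend on $s_0$ when $\varphi\in\Sigma^3$.

\begin{lem}\label{lem_mult}
{\rm(i)} Let $[g]_x$ be the $C^{0,\beta}$ norm of $g$ on the unit ball centered
at $x$. Then $\|g\|_{H^\alpha}\le C\|[g]_x\|_{L^2_x}$ and
$\|fg\|_{H^\alpha}\le C\sup_x[f]_x\,\|g\|_{H^\alpha}$.

{\rm(ii)} For $R\ge1$ let $\|g\|_{(R)}=R^\alpha\|g\|_2+\|g\|_{\dot H^\alpha}$.
Then
\[
 \|F'(f)g\|_{(R)}\le
 C\bigl(\|f\|_\infty^b+R^{\alpha-\beta}\|f\|_{H^{1+\alpha}}^b\bigr)\|g\|_{(R)}.
\]
\end{lem}
\begin{proof}
With $D_yg=g(\cdot+y)-g$ we have, uniformly in $R$,
\[
 \|g\|_{(R)}^2\simeq R^{2\alpha}\|g\|_2^2
 +\int_{|y|\le1/R}\|D_yg\|_2^2\,|y|^{-d-2\alpha}dy .
\]
Since $\beta>\alpha$, this gives (i). For (ii) we also use
$\beta d/\alpha=2+2\beta$ and H\"older's inequality:
\[
 \|(D_yF'(f))g\|_2\le C\|f\|_\infty^{b-\beta}\|D_yf\|_{2+2\beta}^\beta
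 \|g\|_{2+2\beta}\le C|y|^\beta\|f\|_{H^{1+\alpha}}^b\|g\|_{\dot H^\alpha}.
 \qedhere
\]
\end{proof}

\begin{lem}\label{lem_duhamel}
If $T\le1$ and $E\in W^{1,\infty}(0,T;H^\alpha)$, then
$\int_0^t\U_h(t-t')E(t')dt'$ belongs to $C([0,T];H^s)\cap C^1([0,T];H^\alpha)$,
with norm at most $C_h\|E\|_{W^{1,\infty}(0,T;H^\alpha)}$.
\end{lem}
\begin{proof}
Its time derivative is $\U_h(t)E(0)+\int_0^t\U_h(t-t')\pa_tE(t')dt'$, and its
Laplacian is then given by the equation it solves.
\end{proof}

\begin{lem}\label{lem_kernel}
Let $N$ be a positive integer and let $a>0$ satisfy
$a(y)\le Ka(x)(1+|x-y|)^N$. Put $n_0=2(N+d+1)$. If $|\nabla^jf|\le a$ for
$0\le j\le n_0$, then $|\U_h(t)f|\le C_{d,N}Ka$ for $|t|\le2$.
\end{lem}
\begin{proof}
The derivatives of $e^{-iht|\xi|^2}\jb{\xi}^{-n_0}$ of order at most $N+d+1$ are
bounded in $L^1$. So the kernel of $\U_h(t)(1-\Delta)^{-n_0/2}$ is
$O(\jb{x}^{-N-d-1})$.
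\end{proof}

Take $\phi\in C_c^\infty(\R^d)$ with $\sum_{n\in\mathbb Z^d}\phi(\xi-n)=1$, and
let $\Box_n$ be the multiplier with symbol $\phi(h^{1/2}\xi-n)$. For bounded $f$
we define the rescaled $M_{\infty,1}$ norm
\[
 \|f\|_{M_h}=\sum_n\|\Box_nf\|_\infty,\qquad
 \|\nabla^jf\|_{M_h}=\max_{|\mu|=j}\|\pa^\mu f\|_{M_h}.
\]

\begin{lem}\label{lem_mod}
With $C=C(d)$ we have
\begin{gather}
 \|f\|_\infty\le\|f\|_{M_h}\le
 C\bigl(\|f\|_\infty+h^{(d+1)/2}\|\nabla^{d+1}f\|_\infty\bigr),\label{mod1}\\
 \|f\|_{M_h}\le C_j\bigl(\|f\|_\infty+h^{j/2}\|\nabla^jf\|_{M_h}\bigr)
 \qquad(j\ge1),\label{mod2}
\end{gather}
and $\|fg\|_{M_h}\le C\|f\|_{M_h}\|g\|_{M_h}$. The norms of $\bar f$, of
$\U_h(t)f$ for $|t|\le2$ and of $f(\rho\,\cdot)$ for $0<\rho\le1$ are at most
$C\|f\|_{M_h}$.
\end{lem}
\begin{proof}
By scaling let $h=1$. For large $|n|$ we have
$\|\Box_nf\|_\infty\le C_j|n|^{-j}\|\Box_n\nabla^jf\|_\infty$, which gives
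\eqref{mod1} and \eqref{mod2}. On the range of $\Box_n$, the operator $\U_1(t)$
is a translation composed with a convolution whose kernel is bounded in $L^1$.
The other claims hold because the $M_1$ and $L^\infty$ norms are equivalent for
functions with spectrum in any ball of a fixed radius.
\end{proof}

\begin{lem}\label{lem_comm}
Let $Q_R=\jb{\nabla}^s(1-\Pi_R)$ with $R\ge1$. Then
$\|[Q_R,f]g\|_2\le CR^{-1}\|f\|_{W^{d+6,\infty}}\|g\|_{H^s}$.
\end{lem}
\begin{proof}
The symbol $q$ of $Q_R$ satisfies $|\nabla q|\le CR^{-1}\jb\xi^s$. Take $h=1$.
Replacing $Q_R$ by $Q_R-q(l)$ in the commutator, we get
\[
 \|[Q_R,\Box_nf]\Box_lg\|_2\le CR^{-1}\jb l^s\jb n^{s+1-(d+6)}
 \|f\|_{W^{d+6,\infty}}\|\Box_lg\|_2 .
\]
We sum over $l$ by almost orthogonality, and then over $n$.
\end{proof}

\section{A lower estimate for the lifespan}\label{sec_lower}
In this section we recover Proposition \ref{prp_prev} in a form suited to our
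purpose, and we add a bound for higher derivatives. Let
$\varphi\in\Sigma^3\setminus\{0\}$ and $\eps\le1$. The pseudo-conformal
transformation
\[
 u(t,x)=\frac{\eps}{(1+t)^{d/2}}e^{\frac{i|x|^2}{2(1+t)}}
 V\Bigl(\sigma,\frac{x}{1+t}\Bigr),\qquad \sigma=\frac t{1+t},
\]
turns \eqref{nls} into
\begin{equation}\label{eqV}
 \pa_\sigma V=\tfrac i2\Delta V+c_\eps(\sigma)F(V),\qquad
 c_\eps(\sigma)=b\im\lambda\,\eps^b(1-\sigma)^{\theta-2},
\end{equation}
with $V(0)=e^{-i|x|^2/2}\varphi\in H^3$. We have
$V\in C([0,\sigma_\eps);H^{1+\alpha})$, where $\sigma_\eps\le1$ corresponds to
$t=T_\eps$, and $\|V\|_\infty$ is unbounded if $\sigma_\eps<1$. Put
\[
 \tau(\sigma)=\int_0^\sigma c_\eps
 =b\im\lambda\,\eps^b\int_0^t\frac{dt'}{(1+t')^\theta},\qquad
 \tau_0=\|\hat\varphi\|_\infty^{-b}.
\]
Then \eqref{goal} is equivalent to $\tau(\sigma_\eps)\to\tau_0$. Note that
$\tau(\sigma)\to\infty$ as $\sigma\to1$, and that
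\begin{equation}\label{c_tau}
 (1-\sigma)c_\eps(\sigma)=b\im\lambda\,\eps^b+(1-\theta)\tau(\sigma).
\end{equation}

Let $X(\sigma)=\|V(\sigma)\|_{H^{1+\alpha}}$, $A(\sigma)=\U(1-\sigma)V(\sigma)$
and $Y(\sigma)=\|A(\sigma)\|_\infty$. The formula for the kernel of $\U(1)$ gives
$Y(0)=\|\hat\varphi\|_\infty$. Fix $\kappa$ with $0<2\kappa<1+\alpha-d/2$, so
that $\|(\U(t)-1)g\|_\infty\le C|t|^\kappa\|g\|_{H^{1+\alpha}}$. By
\eqref{composition},
$\pa_\tau A=\U(1-\sigma)F(V)=F(A)+O((1-\sigma)^\kappa X^{1+b})$ in $L^\infty$.
Moreover $|A+\eta F(A)|=|A|+\eta\gamma|A|^{1+b}+O(\eta^2)$ as $\eta\to+0$, and
the main part is increasing in $|A|$. Hence $Y$ is locally Lipschitz and
\begin{equation}\label{odeY}
 \Bigl|\frac{dY}{d\tau}-\gamma Y^{1+b}\Bigr|\le C(1-\sigma)^\kappa X^{1+b}
 \ \text{ a.e.},\qquad \bigl|\|V\|_\infty-Y\bigr|\le C(1-\sigma)^\kappa X .
\end{equation}
From \eqref{composition} we also get
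\begin{equation}\label{estX}
 X(\sigma)\le X(0)\exp\Bigl(C\int_0^\sigma c_\eps\|V\|_\infty^b\Bigr).
\end{equation}

\begin{prp}\label{prp_lower}
Fix $\tau_1\in(0,\tau_0)$ and define $\sigma_1$ by $\tau(\sigma_1)=\tau_1$. For
small $\eps$ we have $\sigma_1<\sigma_\eps$, and $X$ is bounded on $[0,\sigma_1]$
uniformly in $\eps$. As $\eps\to+0$, we have $\sigma_1\to1$, and both
$Y(\sigma_1)$ and $\|V(\sigma_1)\|_\infty$ tend to $(\tau_0-\tau_1)^{-\gamma}$.
\end{prp}
\begin{proof}
Let $B=C_SX(0)+(\tau_0-\tau_1)^{-\gamma}+2$, where $C_S$ is the constant of the
embedding $H^{1+\alpha}\subset L^\infty$. Consider an interval
$[0,\sigma']\subset[0,\sigma_1]$ on which $V$ exists and $\|V\|_\infty\le B$.
There $X\le X(0)e^{CB^b\tau}$. For each fixed $\sigma_0<1$ we have
$\tau(\sigma_0)\to0$. Therefore $\sigma_1\to1$ and
$\int_0^{\sigma_1}c_\eps(1-\sigma)^\kappa d\sigma\to0$. By \eqref{odeY} and
Gronwall's inequality, $Y=(\tau_0-\tau)^{-\gamma}+o(1)$ uniformly on
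$[0,\sigma']$.

Choose $\sigma_0$, independent of $\eps$, so that $\|V\|_\infty\le Y+1$ for
$\sigma_0\le\sigma\le\sigma'$. For $\sigma\le\sigma_0$ we have
$\|V\|_\infty\le C_SX(0)+o(1)$. Thus $\|V\|_\infty\le B-1+o(1)$ on $[0,\sigma']$,
and a continuity argument allows us to take $\sigma'=\sigma_1$.
\end{proof}

\begin{lem}\label{lem_higher}
We have $V\in C([0,\sigma_\eps);H^s)\cap C^1([0,\sigma_\eps);H^\alpha)$. Let
$\sigma_1<\sigma_\eps$ satisfy $\tau(\sigma_1)\le2\tau_0$, and put
$R=(1-\sigma_1)^{-1/2}$ and $X_*=1+\sup_{[0,\sigma_1]}X$. Then
\[
 \|\Delta V(\sigma_1)\|_{\dot H^\alpha}\le CRX_*^{1+2b}
 \exp\Bigl(C\int_0^{\sigma_1}c_\eps\|V\|_\infty^b+CR^{\alpha-\beta}X_*^b\Bigr),
\]
where $C$ is independent of $\eps$ and $\sigma_1$.
\end{lem}
\begin{proof}
On a compact time interval, Lemma \ref{lem_mult} (ii) gives
\[
 \|F(V(\sigma+\eta))-F(V(\sigma))\|_{H^\alpha}\le
 C\|V(\sigma+\eta)-V(\sigma)\|_{H^\alpha}.
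\]
Also $\|V(\eta)-V(0)\|_{H^\alpha}\le C\eta$, because $V(0)\in H^s$. By Gronwall's
inequality, $V$ and $F(V)$ are Lipschitz in time with values in $H^\alpha$. Lemma
\ref{lem_duhamel} now gives the regularity.

Write $c=c_\eps$ and $F=F(V)$. The function
$\zeta=\frac i2\Delta V+c(1-\Pi_R)F=\pa_\sigma V-c\Pi_RF$ satisfies
\[
 \pa_\sigma\zeta-\tfrac i2\Delta\zeta=\tfrac i2c\Delta\Pi_RF+c'(1-\Pi_R)F
 +c(1-\Pi_R)F'(V)\bigl[\zeta-c(1-\Pi_R)F+cF\bigr].
\]
On $[0,\sigma_1]$ we have $|c'|\le2R^2c$, and $c\le CR^2$ by \eqref{c_tau}. The
function $F'(V)F$ is a constant multiple of $|V|^{2b}V$. Finally,
\[
 \|\Delta\Pi_Rg\|_{(R)}+R^2\|(1-\Pi_R)g\|_{(R)}\le CR\|g\|_{H^{1+\alpha}}.
\]
By \eqref{composition} and Lemma \ref{lem_mult} (ii), the right-hand side of the
equation for $\zeta$ thus has $\|\cdot\|_{(R)}$ norm at most
\[
 Cc\bigl(\|V\|_\infty^b+R^{\alpha-\beta}X_*^b\bigr)\|\zeta\|_{(R)}
 +CcRX_*^{1+2b}.
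\]
Since $\|\zeta(0)\|_{(R)}\le CR$ and
$\|c(1-\Pi_R)F\|_{(R)}\le CRX_*^{1+b}$, Gronwall's inequality finishes the proof.
\end{proof}

\section{A renormalization lemma}\label{sec_renorm}
Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on
$[2,\infty)$, and let $G(z,m)=\chi(|z|/m)F(z)$. This function is homogeneous of
degree $1+b$ and smooth on $(\C\times[0,\infty))\setminus\{0\}$. Hence
\begin{equation}\label{derG}
 |D^nG(z,m)|\le C_n(|z|+m)^{1+b-n}.
\end{equation}
We study the regularized equation
\begin{equation}\label{eqv}
 \pa_tv=ih\Delta v+c(t)G(v,m(x)),\qquad v(0)=v_0,
\end{equation}
where the real coefficient $c$ satisfies
\begin{equation}\label{adm}
 |c-1|+|c'|\le h^2\quad\text{on }[0,2].
\end{equation}
Two cases are treated together. We label them by an exponent $p$:
\[
 p=1:\ \ \delta>0\text{ is fixed};\qquad\qquad p=2:\ \ |\delta|\le h^2 .
\]
Put $K_1=1+\gamma(1+\max\{1,\delta\})$ and $J=d+6$. Fix an integer
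$N>\max\{2\gamma,d+1\}$, and let $n_0$ be as in Lemma \ref{lem_kernel}. The
remaining parameters are chosen in the following order:
\begin{itemize}
\item $\omega\in(0,1/12]$ small; we set $T=1-\omega$ and
$K_2=4\omega^{-\gamma}e^{K_1+1}$;
\item an integer $k$ large, with $(k-1)\beta\ge J+n_0+2d+1$;
\item $Z\ge1$ large;
\item $h>0$ small.
\end{itemize}
The requirements on them appear in this section and in Lemma \ref{lem_rough}.
When $p=2$, all these choices depend only on $d$ and $b$, and {\em we define
$\delta_0$ to be the resulting value of $h^2$}. The two cases then cover
\eqref{sector}. In this section, $C$ and $O(\cdot)$ are independent of $h$ and
$o(1)$ refers to $h\to0$, uniformly in $v_0$, $m$ and $c$.

Where $v\ne0$, we write locally
\[
 v=W^{-\gamma(1-i\delta)}e^{i\psi},\qquad W=|v|^{-b},
\]
with $\psi$ real. Only derivatives of $\psi$ will be used. We also put
\[
 \vartheta=\psi-h\Psi[W],\qquad
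 \Psi[W]=\gamma\Delta W\log W+\gamma(\gamma+1)\frac{|\nabla W|^2}W .
\]
Let $\K$ be the class of pairs $(v,m)$, with $v\in H^4\cap C^k$ and $m$ smooth,
which satisfy the following conditions, where $a=|v|+m$.
\begin{itemize}
\item[(K1)] $\|v\|_\infty=1$, $0<m\le h$, and $|\nabla^jm|\le m$ for
$1\le j\le k+d+1$.
\item[(K2)] $|\nabla v|\le K_1a$, and $a(y)\le K_2a(x)(1+|x-y|)^N$ for all $x,y$.
\item[(K3)] $|\nabla^j\U_h(t)v|\le h^{-1/2}a$ for $2\le j\le J$ and $0\le t\le2$.
\item[(K4)] $\|\nabla^kv\|_{M_h}\le Z$.
\item[(K5)] On $\{W\le2\}$ we have $|\nabla^jW|\le h^{3/4}$ for $3\le j\le6$,
$|\nabla^j\vartheta|\le h^{p-1/2}$ for $1\le j\le4$, and, as quadratic forms,
\[
 \nabla^2W\le1+h^{p-1/2}(W-1).
\]
\end{itemize}

For the rest of the section let $(v_0,m)\in\K$, $a=|v_0|+m$, $W_0=|v_0|^{-b}$ and
$\Omega=\{W_0\le2\}$. Let $\Phi$ solve $\pa_t\Phi=cG(\Phi,m)$ with $\Phi(0)=v_0$.
Since $-c\le\pa_t|\Phi|^{-b}\le0$, it exists on $[0,T]$ and
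\begin{equation}\label{estPhi}
 |v_0|\le|\Phi(t)|\le|v_0|\bigl(1-(1+h^2)t|v_0|^b\bigr)^{-\gamma},\qquad
 |\nabla\Phi|\le C_\omega a .
\end{equation}
The second bound follows from Gronwall's inequality. Outside $\Omega$ we have
$|\Phi|\le1$, so there it holds with a constant $C_*$ independent of $\omega$.

\begin{lem}\label{lem_evol}
There is $\Gamma\ge1$, independent of $k$, $Z$ and $h$, such that \eqref{eqv} has
a solution $v\in L^\infty(0,T;H^4)$ which satisfies, for $0\le t\le T$,
\begin{gather}
 |v-\Phi|+|\nabla(v-\Phi)|\le Ch^{1/2}a,\label{ev1}\\
 |\nabla^j\U_h(t'-t)v(t)|\le2h^{-1/2}a\qquad(2\le j\le J,\ t\le t'\le2),
 \label{ev2}\\
 \|\nabla^kv(t)\|_{M_h}\le Z_1:=3\Gamma Z.\label{ev3}
\end{gather}
\end{lem}
\begin{proof}
Replacing $m$ by $m+\eta$ with $0<\eta\le h$ preserves (K1)--(K5), except that
now $m\le2h$. All bounds below are independent of $\eta$, and they survive the
limit $\eta\to0$ by the Arzel\`a--Ascoli theorem and Fatou's lemma. So we may
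assume $\inf m>0$. Then the nonlinearity is smooth, and \eqref{eqv} is locally
well-posed in $\{f\in H^4\,|\,\|\nabla^kf\|_{M_h}<\infty\}$ by Lemma
\ref{lem_mod}. We argue on a time interval on which \eqref{ev3} holds and
$|v-\Phi|+|\nabla(v-\Phi)|\le a/2$, and we improve both bounds.

Put $\bv=(v,m)$. Then $a/2\le|v|+m\le C_\omega a$ and
$|\nabla\bv|\le C_\omega a$. By (K2), $a$ is comparable to $a(x)$ on the unit
ball around $x$. The Landau--Kolmogorov inequality for $\nabla\bv$ on this ball
gives
\begin{equation}\label{interp}
 |\nabla^j\bv|\le C_k\,a\,(Z_1/a)^{(j-1)/(k-1)}\qquad(1\le j\le k).
\end{equation}
Here and below $C_k$ is independent of $Z$. By \eqref{derG}, if $1\le j_i\le k$
and $j_1+\dots+j_n=j$, then
\begin{equation}\label{term}
 \bigl|D^nG(\bv)[\nabla^{j_1}\bv,\dots,\nabla^{j_n}\bv]\bigr|
 \le C_k\,a^{1+b}(Z_1/a)^{(j-n)/(k-1)}.
\end{equation}

In view of the size of $k$, it follows that $|\nabla^jG(\bv)|\le Ca$ for
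$j\le J+n_0$. By Duhamel's formula, (K3) and Lemma \ref{lem_kernel}, the
left-hand side of \eqref{ev2} is at most $(h^{-1/2}+C)a$. This proves
\eqref{ev2}. In particular $h\Delta v$ and its gradient are $O(h^{1/2}a)$. On the
segment from $v$ to $\Phi$ we have $|DG|\le C$ and $|D^2G|\le Ca^{b-1}$. So
Gronwall's inequality at each point $x$ gives \eqref{ev1}.

Next we expand $\pa^\mu G(\bv)$ for $|\mu|=k$. Its first term is
$\pa_zG(\bv)\pa^\mu v$, and $\|\pa_zG(\bv)\|_{M_h}\le C_\omega+o(1)$ by
\eqref{mod1} and \eqref{interp}. The term $\pa_mG(\bv)\pa^\mu m$ is $o(1)$ in
$M_h$. The other terms have the form \eqref{term} with $j=k$ and $n\ge2$. We
claim that their $M_h$ norms are at most $C_kZ_1^{(k-2)/(k-1)}+o(1)$.

If all $j_i\le k-d-1$, the claim follows from \eqref{mod1}, since \eqref{term}
also bounds $d+1$ further derivatives. If, say, $j_1\ge k-d$, then by
\eqref{mod2} the factor $\nabla^{j_1}\bv$ has $M_h$ norm at most
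$C_kZ_1^{(j_1-1)/(k-1)}+o(1)$. Its coefficient contains at most $d$ derivatives
in total and is bounded by $C_ka^b(Z_1/a)^{(k-j_1-n+1)/(k-1)}$. The derivatives
of order $d+1$ of this coefficient are bounded, since $(k-1)b\ge2d+1$. So its
$M_h$ norm is at most $C_kZ_1^{(k-j_1-n+1)/(k-1)}+o(1)$, and the product estimate
proves the claim.

Duhamel's formula and Gronwall's inequality now give
\[
 \|\nabla^kv(t)\|_{M_h}\le\Gamma\bigl(Z+C_kZ_1^{(k-2)/(k-1)}+o(1)\bigr),
\]
with $\Gamma$ depending only on $d$ and $C_\omega$. We take $Z$ so large that
$C_k(3\Gamma Z)^{(k-2)/(k-1)}\le Z$. Then \eqref{ev3} is improved.

Finally, $v$ solves a linear Schr\"odinger equation with the potential
$cG(v,m)/v$, which is bounded in $W^{4,\infty}$ uniformly in $\eta$ by
\eqref{ev2}. Hence the $H^4$ norm stays bounded, and the solution extends to
$[0,T]$.
\end{proof}

Let $S_wg(x)=w^\gamma g(w^{1/2}x)$. Together with $t\mapsto wt$, this is the
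scaling of \eqref{eqv}. The following invariance property is the core of the
paper.

\begin{lem}\label{lem_renorm}
Let $v$ be as in Lemma \ref{lem_evol}, and let $f\in H^4$ be smooth with
$|\nabla^jf|\le h^3a$ for $0\le j\le k+d+1$. Put $v_1=v(T)+f$ and
$w=\|v_1\|_\infty^{-b}$. Then $w=\omega+O(h)\in[\omega/2,2\omega]$ and
$(S_wv_1,S_wm)\in\K$.
\end{lem}
\begin{proof}
Quantities associated with $v_1$ carry the subscript $1$, and those associated
with $S_wv_1$ carry a tilde. The latter are evaluated at $\tilde x=w^{-1/2}x$.

\smallskip\noindent{\em Step 1: equations on $\Omega$.}
In a neighborhood of $\Omega$ we have $G(v,m)=F(v)$ for $0\le t\le T$. On
$[0,T]\times\Omega$ we have $\omega/2\le W\le3$ by \eqref{ev1}, and the
derivatives of $W$ and $\psi$ up to order $k$ are $O(1)$ by \eqref{interp}. A
direct calculation gives
\begin{align}
 \pa_tW&=-c+h\Bigl\{\delta\Bigl(\Delta W-(1+2\gamma)\frac{|\nabla W|^2}W\Bigr)
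 +bW\Delta\psi-2\nabla W\cdot\nabla\psi\Bigr\},\label{eqW}\\
 \pa_t\psi&=h\bigl\{(1+\delta^2)Q-\delta\Delta\psi-|\nabla\psi|^2\bigr\},
 \label{eqpsi}
\end{align}
where $Q=-\gamma\Delta W/W+\gamma(\gamma+1)|\nabla W|^2/W^2$. Adding $f$ changes
$W$, $\psi$ and their derivatives by $O(h^3)$. Therefore, on $\Omega$,
\begin{equation}\label{W1}
 W_1=W_0-1+\omega+O(h),\qquad \nabla^jW_1=\nabla^jW_0+O(h)\quad(1\le j\le6).
\end{equation}
Outside $\Omega$ we have $W_1\ge1-o(1)$. It follows that $w=\omega+O(h)$, and
that $\tilde W=W_1/w\le2$ is possible only for $x\in\Omega$.

By (K5) and \eqref{eqpsi}, $\nabla^j\psi=O(h^{p/2})$ on $[0,T]\times\Omega$ for
$1\le j\le4$. We deduce that, on the same set,
\begin{equation}\label{slow}
 \pa_t\nabla^2W=O(h^p),\qquad \pa_t\nabla^j\vartheta=O(h^p)\quad(1\le j\le4).
\end{equation}
This is clear for $p=1$. For $p=2$, the first bound follows from \eqref{eqW}. For
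the second, note that $\nabla^j|\nabla\psi|^2=O(h)$ for $j\le4$, and that
$\pa_tW=-1+O(h)$ together with six derivatives. Thus $\pa_t\psi=hQ+O(h^2)$ and
$\pa_t\Psi[W]=Q+O(h)$, together with four derivatives.

We shall also need the Glaeser-type inequality
\begin{equation}\label{glaeser}
 |\nabla W_0|^2\le4(W_0-1)\quad\text{on }\Omega.
\end{equation}
To prove it, suppose $\nabla W_0(x)\ne0$ and let $g(r)=W_0(x-r\nabla W_0(x))$ for
$0\le r\le1/2$. As long as the segment stays in $\Omega$, where
$\nabla^2W_0\le2$, we have $g'(r)\le-(1-2r)|\nabla W_0(x)|^2$. So it does stay in
$\Omega$, and $1\le g(1/2)\le W_0(x)-|\nabla W_0(x)|^2/4$.

\smallskip\noindent{\em Step 2: conditions {\rm(K1)--(K4)}.}
Condition (K1) is immediate. By \eqref{estPhi} and \eqref{ev1}, the function
$a_1=|v_1|+m$ satisfies $a/2\le a_1\le2\omega^{-\gamma}a$.

Outside $\Omega$ we have
$w^{1/2}|\nabla v_1|\le2(2\omega)^{1/2}(C_*+1)a_1\le K_1a_1$ if $\omega$ is
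small. On $\Omega$, \eqref{W1} and \eqref{glaeser} give
\[
 w^{1/2}\frac{|\nabla v_1|}{|v_1|}\le\gamma|1-i\delta|\,
 \frac{2\sqrt{\omega(W_0-1)}}{W_0-1+\omega}+o(1)\le K_1 .
\]
This is the first part of (K2). If $|x-y|\le1$, then $|\nabla a|\le(K_1+1)a$
yields $a_1(y)/a_1(x)\le4\omega^{-\gamma}e^{K_1+1}=K_2$. If $|x-y|\ge1$, then
\[
 \frac{a_1(y)}{a_1(x)}\le4\omega^{-\gamma}K_2(2|x-y|)^N
 \le4\omega^{-\gamma}(8\omega)^{N/2}K_2|\tilde x-\tilde y|^N
 \le K_2|\tilde x-\tilde y|^N
\]
for small $\omega$, because $N>2\gamma$. This completes (K2).

Since $T+2w\le2$, \eqref{ev2} and Lemma \ref{lem_kernel} give, for $2\le j\le J$
and $0\le t\le2$,
\[
 |\nabla^j\U_h(t)S_wv_1|\le w^{\gamma+1}(2h^{-1/2}+1)a
 \le12\omega h^{-1/2}\tilde a .
\]
This is (K3). By Lemma \ref{lem_mod},
$\|\nabla^kS_wv_1\|_{M_h}\le C(d)(2\omega)^{k/2}(3\Gamma Z+1)$. As $\Gamma$ is
independent of $k$, (K4) holds if $k$ is large.

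\smallskip\noindent{\em Step 3: the first two bounds in {\rm(K5)}.}
Let $x\in\Omega$. For $3\le j\le6$ we have
$|\nabla^j\tilde W|=w^{j/2-1}|\nabla^jW_1|\le w^{1/2}(h^{3/4}+Ch)\le h^{3/4}$.
Up to a constant,
$\tilde\vartheta=\vartheta_1+h\gamma(\log w)\Delta\tilde W$. So by \eqref{slow},
for $1\le j\le4$,
\[
 |\nabla^j\tilde\vartheta|\le w^{1/2}(h^{p-1/2}+Ch^p)+Ch^{7/4}\le h^{p-1/2}.
\]

\smallskip\noindent{\em Step 4: the Hessian.}
We have $\nabla^2\tilde W=\nabla^2W_1$, and by \eqref{W1},
\begin{equation}\label{budget}
 \tilde W-1=(W_0-1)/\omega+O(h)\ge2(W_0-1)-Ch .
\end{equation}
If $W_0(x)-1\ge h^{1/4}$, the upper bound allowed by (K5) thus increases by at
least $h^{p-1/4}-Ch^{p+1/2}$. The Hessian changes only by $O(h^p)$, so the
condition is preserved.

Now let $W_0(x)-1<h^{1/4}$ and put $H=\nabla^2W_0(x)$. By \eqref{glaeser},
$\nabla W_0(x)=O(h^{1/8})$. We know that $W_0\ge1$, and that
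$\nabla^3W_0=O(1)$ on the unit ball around $x$. Taylor's formula at the points
$x\pm h^{1/12}e$, $|e|=1$, therefore gives $H\ge-Ch^{1/12}$. At the point $x$ and
for all $t\in[0,T]$ we have
\[
 \nabla W=o(1),\qquad\nabla^2W=H+o(1),\qquad\nabla^jW=o(1)\quad(3\le j\le6).
\]
We claim that at this point
\begin{equation}\label{hess}
 \pa_t\nabla^2W=-\frac{2h^p}{W}\bigl(P_p(H)+o(1)\bigr),
\end{equation}
where
\[
 P_1(H)=\delta(1+2\gamma)H^2,\qquad
 P_2(H)=(3\gamma+2)(\tr H)H^2+4(\gamma+1)^2H^3 .
\]
For $p=1$ we differentiate \eqref{eqW} twice. The terms containing $\psi$ and the
term $\nabla^2\Delta W$ contribute $o(h)$, and
$\nabla^2(|\nabla W|^2/W)=2H^2/W+o(1)$.

For $p=2$ we insert $\psi=h\Psi[W]+\vartheta$ into \eqref{eqW}. By (K5) and
\eqref{slow},
\[
 \pa_t\nabla^2W=h^2\nabla^2\bigl(bW\Delta\Psi-2\nabla W\cdot\nabla\Psi\bigr)
 +O(h^{5/2}).
\]
The coefficient of $h^2$ is a smooth function of the derivatives of $W$ at $x$ of
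order at most $6$. Up to $o(1)$, it may thus be computed at $y=0$ for the
polynomial $W(y)=W(t,x)+\frac12y\cdot Hy$. For this polynomial,
\begin{align*}
 bW\Delta\Psi-2\nabla W\cdot\nabla\Psi
 ={}&(\tr H)^2+2(\gamma+1)\tr(H^2)+2(\gamma+1)^2\frac{|Hy|^4}{W^2}\\
 &-\frac{(3\gamma+2)(\tr H)|Hy|^2+4(\gamma+1)^2\,y\cdot H^3y}{W}.
\end{align*}
Its Hessian at $y=0$ is $-2P_2(H)/W$, which proves \eqref{hess}.

Let $e$ be a unit vector. If $e\cdot He\le1/2$, then $e\cdot\nabla^2W_1e\le1$,
which suffices because $\tilde W\ge1$. If $e\cdot He>1/2$, then
$e\cdot H^2e\ge1/4$. Since $H\ge-o(1)$, we also have $\tr H\ge0$ and, by Jensen's
inequality, $e\cdot H^3e\ge1/8-o(1)$. So \eqref{hess} gives
\[
 e\cdot\nabla^2W_1e\le e\cdot He-c_0h^p
\]
with $c_0>0$ independent of $h$. By \eqref{budget}, the allowed upper bound
decreases by at most $Ch^{p+1/2}$. Hence (K5) holds for small $h$.
\end{proof}

\section{Bootstrap argument near the blow-up time}\label{sec_boot}
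We now return to the true nonlinearity.

\begin{lem}\label{lem_rough}
The following holds for all sufficiently small $\nu>0$. Let $c$ satisfy
\eqref{adm}, and let $V\in C([0,T];H^s)$ solve $\pa_tV=ih\Delta V+cF(V)$. Suppose
that there is $(v_0,m)\in\K$ with
\begin{equation}\label{near}
 \|V(0)-v_0\|_{H^s}\le\nu,\qquad\|m\|_{2+2\beta}\le\nu .
\end{equation}
Then there are $w\in[\omega/2,2\omega]$ and $(\tilde v_0,\tilde m)\in\K$ with
$\|S_wV(T)-\tilde v_0\|_{H^s}\le\nu$ and $\|\tilde m\|_{2+2\beta}\le\nu$.
\end{lem}
\begin{proof}
Let $v$ be given by Lemma \ref{lem_evol}, and put $r=V-v$ and $a=|v_0|+m$. Write
\[
 L(t)g:=c\,\pa_zG(v,m)g=B_1g+B_2\bar g .
\]
Where $|v|\ge2m$ we have $\re B_1=c(\gamma+\frac12)|v|^b$, and elsewhere
$B_1=O(h^b)$. Moreover $\|v(t)\|_\infty^b\le(1-t)^{-1}+o(1)$. So for small $h$,
\begin{equation}\label{rate}
 \exp\int_0^T\sup_x(\re B_1)_+\,dt\le2\omega^{-\gamma-1/2}.
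\end{equation}
{\em From now on $h$ is fixed, and $C$ may depend on it}, but not on $\nu$. By
Lemma \ref{lem_evol},
\begin{gather*}
 |v|+m\simeq a,\qquad|\nabla v|+|\pa_tv|+|\nabla\pa_tv|\le Ca,\\
 |\nabla^jB_i|\le Ca^b\quad(0\le j\le J),\qquad|\pa_tB_i|\le C.
\end{gather*}
Let $r_L$ solve $\pa_tr_L=ih\Delta r_L+Lr_L$ with $r_L(0)=r(0)$. Since $L$ is
bounded on $H^s$, we have $\|r_L\|_{H^s}\le C\nu$.

\smallskip\noindent{\em Step 1: linearization.} We show that
\begin{equation}\label{lin}
 \|r-r_L\|_{H^s}\le C\nu^{1+\beta}\quad\text{on }[0,T].
\end{equation}
By continuity we may assume $\|r-r_L\|_{H^s}\le\nu$ on the interval considered.
We have $\pa_tr=ih\Delta r+Lr+c\,\E(v,m,r)$, where
\[
 \E(z,m,\zeta)=F(z+\zeta)-G(z,m)-\pa_zG(z,m)\zeta .
\]
Put $\varrho(x)=m(x)+\sup_{|y-x|\le1}(|r(y)|+|\nabla r(y)|)$. Since $s>1+d/2$ and
$|\nabla m|\le m$, we have $\|\varrho\|_{2+2\beta}+\|\varrho\|_\infty\le C\nu$.
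We claim that
\begin{equation}\label{holder}
 [\E]_x+[\pa_z\E\,\pa_tv]_x\le C\varrho(x)^{1+\beta},\qquad
 [\pa_\zeta\E]_x\le C\varrho(x)^\beta .
\end{equation}
Suppose first that $\varrho(x)\le c_1a(x)$, with a small constant $c_1$. On the
unit ball around $x$ we then have $|v|\simeq a(x)$, $|v|>2m$ and $|r|\le|v|/2$.
So $G=F$ there, and Taylor's formula bounds the $C^1$ norms of $\E$ and
$\pa_z\E\,\pa_tv$ by $Ca^{b-1}\varrho^2$, and that of $\pa_\zeta\E$ by
$Ca^{b-1}\varrho$. This suffices, since
$a^{b-1}\varrho\le a^{b-\beta}\varrho^\beta$.

If $\varrho(x)>c_1a(x)$, the $C^1$ norms of $v$, $m$, $r$ and $\pa_tv$ on this
ball are $O(\varrho)$. Then $[F(v+r)]_x\le C\varrho^{1+b}$ and
$[F'(v+r)]_x\le C\varrho^b$ by homogeneity, while
$[\pa_z^nG(v,m)]_x\le Ca^{1+b-n}$ for $n\le2$ and $[\pa_tv]_x\le Ca$. Estimating
each term separately, we again obtain \eqref{holder}.

By Lemma \ref{lem_mult} (i), $\|\E\|_{H^\alpha}\le C\nu^{1+\beta}$, and so
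$\|\pa_tr\|_{H^\alpha}\le C\nu$. The same lemma bounds
$\pa_t\E=\pa_z\E\,\pa_tv+\pa_\zeta\E\,\pa_tr$ by $C\nu^{1+\beta}$ in $H^\alpha$.
Lemma \ref{lem_duhamel} and Gronwall's inequality yield \eqref{lin}.

\smallskip\noindent{\em Step 2: high frequencies.}
Let $y=Q_Rr_L$. By Lemma \ref{lem_comm},
\[
 \pa_ty=ih\Delta y+B_1y+B_2\bar y+O_{L^2}(R^{-1}\nu).
\]
The term $B_2\bar y$ is non-resonant. Indeed, since $y$ has spectrum in
$\{|\xi|\ge R\}$, the quantity $I=\int B_2\,\bar y\,\Delta^{-1}\bar y\,dx$
satisfies
\[
 |I|\le CR^{-2}\nu^2,\qquad
 \frac{dI}{dt}=-2ih\int B_2\bar y^2dx+O(R^{-1}\nu^2).
\]
Thus $\int_0^t\!\int B_2\bar y^2\,dx\,dt'=O(R^{-1}\nu^2)$, and the $L^2$ identity
gives
\[
 \|y(t)\|_2^2\le(1+CR^{-1})\nu^2+2\int_0^t\sup_x(\re B_1)_+\|y\|_2^2\,dt'.
\]
By \eqref{rate}, we can fix $R\ge(2/\omega)^{1/2}$ so large that
\begin{equation}\label{high}
 \|(1-\Pi_R)r_L(T)\|_{H^s}\le3\omega^{-\gamma-1/2}\nu .
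\end{equation}

\smallskip\noindent{\em Step 3: low frequencies.}
We have $\Pi_Rr_L(T)=\Pi_R\U_h(T)r(0)+g$, where
$g=\int_0^T\Pi_R\U_h(T-t)Lr_L\,dt$. The kernel of $\Pi_R\U_h(t)$ is a Schwartz
function and $|B_i|\le Ca^b$. So (K2) gives
\[
 |\nabla^jg|\le C_ja^bq\quad(j\ge0),\qquad
 q=\int_0^T\jb{\cdot}^{-d-1}*|r_L|\,dt,
\]
and $\|q\|_2+\|q\|_\infty\le C\nu$. Let $\chi_\eta$ be the indicator function of
$\{a\ge\eta\}$ convolved with a fixed mollifier supported in the unit ball. By
(K2), $a\le C\eta$ on the support of $1-\chi_\eta$, and $a\ge\eta/C$ on that of
$\chi_\eta$. Put $f=\chi_\eta g$, and fix $\eta$ so small that
\[
 \|g-f\|_{H^3}\le C\eta^b\nu\le\nu .
\]
For small $\nu$ we then have $|\nabla^jf|\le C\nu\eta^{-1}a\le h^3a$ for
$j\le k+d+1$. By Lemma \ref{lem_renorm},
$(\tilde v_0,\tilde m):=(S_w(v(T)+f),S_wm)$ belongs to $\K$.

\smallskip\noindent{\em Step 4: rescaling.} We have
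\[
 V(T)-v(T)-f=(1-\Pi_R)r_L(T)+\bigl\{\Pi_R\U_h(T)r(0)+(g-f)+(r-r_L)(T)\bigr\},
\]
and the braces have $H^s$ norm at most $3\nu$. For any function $G_0$,
\[
 \|S_wG_0\|_{H^s}=w^{\gamma-d/4}\|\jb{w^{1/2}\xi}^s\hat G_0\|_2 .
\]
Using \eqref{high} and $R\ge w^{-1/2}$, we obtain
\[
 \|S_wV(T)-\tilde v_0\|_{H^s}\le
 C_0\bigl(\omega^{(s-1-d/2)/2}+\omega^{\gamma-d/4}\bigr)\nu,
\]
where $C_0$ depends only on $d$ and $b$. Both exponents are positive by
\eqref{exponents}. So the right-hand side is at most $\nu$ if $\omega$ was chosen
small at the outset. Finally,
$\|\tilde m\|_{2+2\beta}=w^{\gamma-d/(4+4\beta)}\|m\|_{2+2\beta}\le\nu$.
\end{proof}

Iterating this lemma, we find that slowly varying data blow up.

\begin{prp}\label{prp_blowup}
Assume \eqref{sector}. There exists $\nu_*>0$ with the following property. If $c$
is real and $|c-1|+|c'|\le\nu_*$ on $[0,3]$, then the equation
$\pa_tV=\frac i2\Delta V+cF(V)$ has no solution $V\in C([0,3];H^s)$ such that
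\[
 \|V(0)\|_\infty=1,\qquad
 \|\nabla V(0)\|_{\dot H^\alpha}+\|\Delta V(0)\|_{\dot H^\alpha}\le\nu_* .
\]
\end{prp}
\begin{proof}
Suppose that $V$ is such a solution. Fix $\nu$ as in Lemma \ref{lem_rough}, so
small that $\|g\|_{H^s}\le\nu$ implies $\|g\|_\infty\le1/2$. A fixed dilation in
$x$ turns $\frac12\Delta$ into $h\Delta$. After it,
$\|(1-\Pi_1)V(0)\|_{H^s}\le C\nu_*$, and so
$w_0:=\|\Pi_1V(0)\|_\infty^{-b}=1+O(\nu_*)$. Put $v_0=S_{w_0}\Pi_1V(0)$, and
replace $V(t)$ and $c(t)$ by $S_{w_0}V(w_0t)$ and $c(w_0t)$. For small $\nu_*$,
the new $V$ is defined on $[0,2]$, \eqref{adm} holds, and
\[
 \|v_0\|_\infty=1,\qquad
 \|V(0)-v_0\|_{H^s}+\|\nabla v_0\|_{2+2\beta}\le C\nu_* .
\]

Let $\rho(x)=\jb{\eta x}^{1-N}$, with $\eta\in(0,1]$ so small that
$|\nabla^j\rho|\le\rho$ for $1\le j\le k+d+1$. Put $m=C_1\rho*|\nabla v_0|>0$.
The spectrum of $v_0$ lies in a fixed ball. So for a large constant $C_1$,
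\[
 |\nabla^j\U_h(t)v_0|\le m\qquad(1\le j\le k+d+1,\ 0\le t\le2).
\]
Young's inequality gives $\|m\|_{2+2\beta}+\|m\|_\infty\le C\nu_*$. We also have
$m(y)\le m(x)(1+|x-y|)^{N-1}$. Together with $|\nabla v_0|\le m$, this gives
(K2). The other conditions defining $\K$ are now clear for small $\nu_*$, and so
is \eqref{near}.

We apply Lemma \ref{lem_rough} and obtain a number $w_1$. The function
$S_{w_1}V(T+w_1t)$ solves the same equation on $[0,2]$ with the coefficient
$c(T+w_1t)$, and it satisfies \eqref{adm} and \eqref{near} again. Repeating this,
we obtain $w_1,w_2,\ldots\le1/6$ and times
$t_n=T(1+w_1+\dots+w_1\cdots w_{n-1})<2$ such that
\[
 \|V(t_n)\|_\infty\ge\tfrac12(w_1\cdots w_n)^{-\gamma}\to\infty .
\]
This contradicts $V\in C([0,2];H^s)$.
\end{proof}

Let us apply this to the solution $V$ of \eqref{eqV}. For
$\sigma_1<\sigma_\eps$ put
\[
 M=\|V(\sigma_1)\|_\infty,\qquad \ell=\bigl(c_\eps(\sigma_1)M^b\bigr)^{-1/2},
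 \qquad R=(1-\sigma_1)^{-1/2}.
\]
The function $M^{-1}V(\sigma_1+\ell^2t,\ell x)$ solves the equation in
Proposition \ref{prp_blowup} with $c(t)=(1-\ell^2R^2t)^{\theta-2}$. By Lemma
\ref{lem_higher}, it is continuous in $H^s$ as long as it exists. Hence there is
$\nu_1>0$, independent of $\eps$ and $\sigma_1$, such that the conditions
\begin{equation}\label{criterion}
 \ell R\le\nu_1,\qquad M^{-1}\ell^{1+\alpha-d/2}
 \bigl(X(\sigma_1)+\ell\|\Delta V(\sigma_1)\|_{\dot H^\alpha}\bigr)\le\nu_1
\end{equation}
imply
\begin{equation}\label{upper}
 \sigma_\eps\le\sigma_1+3\ell^2<1,\qquad
 \tau(\sigma_\eps)\le\tau(\sigma_1)+6M^{-b}.
\end{equation}

\medskip\noindent{\em Proof of Theorem \ref{thm_main}.}\
Fix $\tau_1<\tau_0$ so close to $\tau_0$ that
$\tau_0-\tau_1<\nu_1^2(1-\theta)\tau_1$, and let $\tau(\sigma_1)=\tau_1$. By
Proposition \ref{prp_lower} and \eqref{c_tau}, as $\eps\to+0$,
\[
 R\to\infty,\qquad M^{-b}\to\tau_0-\tau_1,\qquad
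 \ell^2R^2\to\frac{\tau_0-\tau_1}{(1-\theta)\tau_1}<\nu_1^2 .
\]
Moreover $X$ is bounded on $[0,\sigma_1]$, so Lemma \ref{lem_higher} gives
$\ell\|\Delta V(\sigma_1)\|_{\dot H^\alpha}\le C\ell R\le C$. Since $\ell\to0$
and $1+\alpha>d/2$, \eqref{criterion} holds for small $\eps$. By \eqref{upper},
$T_\eps<\infty$ and
\[
 \tau_1\le\liminf_{\eps\to+0}\tau(\sigma_\eps)\le
 \limsup_{\eps\to+0}\tau(\sigma_\eps)\le\tau_1+6(\tau_0-\tau_1).
\]
Letting $\tau_1\to\tau_0$, we obtain $\tau(\sigma_\eps)\to\tau_0$, which is
\eqref{goal}. \qed

\section{The critical case}\label{sec_critical}
For $\theta=1$, the lower bound in \cite[Theorem 6.1]{SSY} is attained as well.
When $d=1$, this is the bound of \cite{Su,SS} for the nonlinearity
$\lambda|u|^2u$.

\begin{thm}\label{thm_critical}
Let $1\le d\le3$ and $\theta=1$. Assume \eqref{sector} with
$\delta_0=\delta_0(d,1)$, and let $\varphi\in\Sigma^3\setminus\{0\}$. Then
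$T_\eps<\infty$ for all sufficiently small $\eps>0$, and
\[
 \lim_{\eps\to+0}\eps^{2/d}\log T_\eps=
 \frac{d}{2\im\lambda\,\|\hat\varphi\|_{L^\infty}^{2/d}}.
\]
\end{thm}
\begin{proof}
Now $\tau=b\im\lambda\,\eps^b\log(1+t)$, and we must again show that
$\tau(\sigma_\eps)\to\tau_0$. Proposition \ref{prp_lower} gives the lower bound.
For the upper bound, \eqref{c_tau} shows that \eqref{criterion} requires
$M\gg1/\eps$, so the ODE has to be followed further than before.

Define $\sigma_0$ by $\tau(\sigma_0)=\tau_0/2$. Then $1-\sigma_0=O(\eps^\infty)$,
that is, $O(\eps^j)$ for every $j$. By Proposition \ref{prp_lower}, $X\le C$ on
$[0,\sigma_0]$ and $Y(\sigma_0)^{-b}\to\tau_0/2$. Given $n\ge1$, let $\sigma_1$
be the supremum of those $\sigma\in[\sigma_0,\sigma_\eps)$ for which
$Y\le\eps^{-2}$ and $X\le\eps^{-n}$ on $[\sigma_0,\sigma]$.

On $[\sigma_0,\sigma_1)$, both errors in \eqref{odeY} are $O(\eps^\infty)$. So
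$Y$ is increasing there, and
\[
 \frac{dY}{d\tau}=(\gamma+o(1))Y^{1+b},\qquad\|V\|_\infty=(1+o(1))Y .
\]
Integrating the derivatives of $Y^{-b}$ and of $\log Y$, we get
\[
 \tau(\sigma_1)\le\tau_0+o(1),\qquad
 \int_0^{\sigma_1}c_\eps\|V\|_\infty^b\le C\log(1/\eps)
\]
for small $\eps$, with $C$ independent of $n$. By \eqref{estX},
$X\le\eps^{-C'}$ on $[0,\sigma_1)$, with $C'$ independent of $n$. We choose
$n>C'$. Since $\sigma_1<1$ and $V$ is bounded on $[0,\sigma_1)$, we have
$\sigma_1<\sigma_\eps$, and therefore $Y(\sigma_1)=\eps^{-2}$.

It follows that $M=(1+o(1))\eps^{-2}$, $R^{-1}=O(\eps^\infty)$ and
$\ell^2R^2=O(\eps^b)$. In particular $\ell=O(\eps^\infty)$. Since $\alpha<\beta$,
Lemma \ref{lem_higher} gives
$\|\Delta V(\sigma_1)\|_{\dot H^\alpha}\le R\eps^{-C}$. Thus \eqref{criterion}
holds for small $\eps$, and \eqref{upper} gives $T_\eps<\infty$ and
$\tau(\sigma_\eps)\le\tau_0+o(1)$.
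\end{proof}

\end{document}
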